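\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Or}{\operatorname{O}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\hphi}{\widehat{\phi}}
\newcommand{\smat}[4]{\bigl(\begin{smallmatrix}{#1}&{#2}\\{#3}&{#4}\end{smallmatrix}\bigr)}

\begin{document}
\title[Weighted low-lying zeros via Poincar\'e series]
{Weighted low-lying zeros of $\GL(2)$ $L$-functions via Poincar\'e series}
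\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knightly and Reno proved that weighting a family of holomorphic newforms by
$L(\frac12,f\times\chi)$ makes its low-lying zeros symplectic if the real
character $\chi$ is trivial, and leaves them orthogonal otherwise. We give a
short proof of this theorem. It consists of integrating one Poincar\'e series
along vertical lines and bounding all but the main terms by their absolute
values. It needs no adelic trace formula, Kloosterman sums or Bessel functions,
and it uses neither Deligne's bound nor the nonnegativity of central values.
A two-variable version proves their companion theorem on imaginary quadratic
base change.
\end{abstract}

\maketitle

\section{Introduction}

Katz and Sarnak \cite{KS} predict that in a family of $L$-functions, the zeros
near the central point are modeled by eigenvalues of random matrices from a
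classical compact group. For the set $\F=\F_k(N)^{\mathrm{new}}$ of normalized
newforms of even weight $k$ on $\Gamma_0(N)$, the basic statistic is the 1-level
density
\[\D(f,\phi)=\sum_{\g_f}\phi\Bigl(\frac{\g_f\log Q}{2\pi}\Bigr),\qquad Q=k^2N.\]
Here $\frac12+i\g_f$ runs through the nontrivial zeros of $L(s,f)$, and $\phi$ is
an even Schwartz function such that
$\hphi(y)=\int_{-\infty}^\infty\phi(x)e^{-2\pi ixy}dx$ has compact support. Since
$\phi$ is entire, the $\g_f$ need not be real. If $\hphi$ is supported in $(-1,1)$,
then the orthogonal and symplectic densities $W_{\Or}=1+\frac12\delta_0$ and
$W_{\Sp}(x)=1-\frac{\sin 2\pi x}{2\pi x}$ satisfy
\begin{equation}\label{W}
\int_{-\infty}^\infty\phi\,W_{\Or}\,dx=\hphi(0)+\tfrac12\phi(0),\qquad
\int_{-\infty}^\infty\phi\,W_{\Sp}\,dx=\hphi(0)-\tfrac12\phi(0).
\end{equation}

The unweighted average of $\D(f,\phi)$ over $\F$ is governed by $W_{\Or}$,
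\cite{ILS}. Knightly and Reno found that this can fail for a weighted average
\[\E(A_f)=\frac{\sum_{f\in\F}w_fA_f}{\sum_{f\in\F}w_f}\]
when $w_f$ contains a central $L$-value. Our purpose is to give a simple proof of
their main result, \cite[Theorem 1.1]{KR}, which is the following.

\begin{theorem}\label{llz}
Fix a primitive real Dirichlet character $\chi$ modulo $D\ge1$ and a positive
integer $r$ prime to $D$. Give the newform $f(z)=\sum a_f(n)e^{2\pi inz}$ the weight
\[w_f=\frac{\Lambda(\frac12,f\times\chi)|a_f(r)|^2}{\|f\|^2}.\]
Let $k+N\to\infty$, with $k\ge4$ even, in either of the following cases:
\begin{itemize}
\item[(a)] $N=1$ and $i^k\chi(-1)=1$;
\item[(b)] $N$ is a prime not dividing $rD$, and $i^k\chi(-1)=-1$.
\end{itemize}
Then $\sum_{f\in\F}w_f$ is eventually nonzero, and if $\hphi$ is supported in
$(-\frac12,\frac12)$,
\[\E(\D(f,\phi))\longrightarrow
\begin{cases}\int_{-\infty}^\infty\phi\,W_{\Sp}\,dx&\text{if $\chi$ is trivial,}\\[1ex]
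\int_{-\infty}^\infty\phi\,W_{\Or}\,dx&\text{otherwise.}\end{cases}\]
\end{theorem}

\begin{remarks}\label{rem}
(1) In \cite{KR} the sign conditions are written in terms of the Gauss sum
$\tau(\chi)$. They agree with ours because $\tau(\chi)^2=\chi(-1)D$.

(2) When $k$ is fixed, our proof allows support in $(-1,1)$. The range obtained in
\cite{KR} is $(-1+\frac1k,1-\frac1k)$.

(3) The proof also covers the variant in \cite{KR} with $a_f(r)$ in place of
$|a_f(r)|^2$, whose weights need not all have the same sign.
\end{remarks}

The same method gives the other density theorem of that paper,
\cite[Theorem 1.3]{KR}.

\begin{theorem}\label{llz2}
Fix an even weight $k\ge4$, and let $\chi$ be the character of the imaginary
quadratic field of discriminant $-D$. Take
\[w_f=\frac{\Lambda(\frac12,f\times\chi)\Lambda(\frac12,f)}{\|f\|^2},\]
and let $N\to\infty$ through primes with $\chi(-N)=1$. Then $\sum_{f\in\F}w_f$ is
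eventually nonzero, and if $\hphi$ is supported in $(-1,1)$,
\[\E(\D(f,\phi))\longrightarrow\int_{-\infty}^\infty\phi\,W_{\Sp}\,dx.\]
\end{theorem}

The main task in both theorems is to find the weighted average of the Hecke
eigenvalues. For Theorem \ref{llz}, Knightly and Reno take it from the adelic
relative trace formula of Jackson and Knightly \cite{JK}, which extends \cite{KL}.
The higher moments of $\D(f,\phi)$ in \cite{DH} rest on the same formula, and the
extension to Hilbert modular forms in \cite{WYZ} also uses a relative trace
formula. There are two classical routes to such averages. Duke's \cite{Du} combines
an approximate functional equation with the Petersson formula. Kohnen's \cite{Ko},
extended to twists by Schwagenscheidt \cite{Sc}, computes the Fourier expansion of
the cusp form dual to the $L$-value.

Our argument is closest to \cite{JK}, \cite{Ko} and \cite{Sc}. The average in
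question is a multiple of the central value of a Poincar\'e series, and the
estimate we need for it (Proposition \ref{first}) is essentially a case of
\cite[Theorem 1.1]{JK}. The observation is that this estimate follows in a few
lines if the series is put into Hecke's integral as it stands, without finding any
Fourier expansion or orbital integrals.

The passage to zeros is also simplified. In \cite{KR} one averages an explicit
formula that already has an error term for each $f$. This calls for bounds on
individual Hecke eigenvalues, and for control of $\sum|w_f|$, which comes from Guo's
nonnegativity theorem \cite{Gu}. We average the exact formula and estimate
afterwards, so neither is required. About primes we use only Mertens' estimates.
The proof of Theorem \ref{llz} is complete at the end of \S\ref{zeros1}.

For Theorem \ref{llz2}, the input in \cite{KR} is the exact average formula of
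Feigon and Whitehouse \cite{FW}, which refines that of Ramakrishnan and Rogawski
\cite{RR} (see also \cite{MR}, \cite{Ne}). We show in \S\ref{zeros2} and
\S\ref{proof2} that here too an estimate by absolute values suffices for the whole
interval $(-1,1)$.

\section{Preliminaries on modular forms}

The facts recalled here can be found in \cite{Iw} or \cite[Ch.~14]{IK}. Write
$k=2\ka$ with $\ka\ge2$, $e(z)=e^{2\pi iz}$, and $d^*y=dy/y$. Throughout, $\chi$ is
real and primitive modulo $D$, and $N$ is either $1$ or a prime not dividing $D$.
The norm on $S_k(N)$ is given by
$\|f\|^2=\iint_{\Gamma_0(N)\backslash\mathbf H}|f|^2y^{k-2}dx\,dy$. (Its
normalization has no effect on $\E$.) For $f\in\F$, the numbers
$\lambda_f(n)=a_f(n)n^{-(k-1)/2}$ are real, and
\begin{equation}\label{hecke}
\lambda_f(j)\lambda_f(n)=\sum_{d|(j,n)}\lambda_f(jn/d^2)\qquad\text{if }(j,N)=1.
\end{equation}

We extend $\F$ to an orthogonal basis $\B$ of $S_k(N)$ with real Fourier
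coefficients. If $N=1$, then $\B=\F$. If $N$ is prime, we adjoin the oldforms
$g(z)\pm N^\ka g(Nz)$, where $g$ runs through the newforms of level $1$. For
$n\ge1$, the Poincar\'e series
\begin{equation}\label{P}
P_n(z)=e(nz)+\sum_{\substack{c>0,\ N|c\\(c,d)=1}}\frac{e(n\g z)}{(cz+d)^k},
\qquad \g=\smat{*}{*}cd\in\SL_2(\Z),
\end{equation}
converges absolutely to a cusp form with
$\langle f,P_n\rangle=\Gamma(k-1)(4\pi n)^{1-k}a_f(n)$ for all $f\in S_k(N)$.
In other words,
\begin{equation}\label{Pspec}
P_n=\frac{\Gamma(k-1)}{(4\pi n)^{k-1}}\sum_{f\in\B}\frac{a_f(n)}{\|f\|^2}\,f.
\end{equation}

Let $u$ run through a fixed set of reduced residues modulo $D$, and let
$\tau=\sum_u\chi(u)e(u/D)$, so $|\tau|=\sqrt D$. For a function $h$ of period $1$
on the upper half-plane, put
\[h_\chi(z)=\frac1\tau\sum_u\chi(u)h(z+\tfrac uD),\qquad
\Lambda_\chi(h)=\int_0^\infty h_\chi(iy)y^\ka\,d^*y.\]
Since $\chi$ is real and primitive, passing from $h$ to $h_\chi$ multiplies the
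$n$-th Fourier coefficient by $\chi(n)$. Hence
\begin{equation}\label{id}
\Lambda_\chi(e(nz))=\chi(n)\frac{\Gamma(\ka)}{(2\pi n)^\ka},
\end{equation}
and for a cusp form $f$ we have Hecke's integral representation
\[\Lambda_\chi(f)=(2\pi)^{-\ka}\Gamma(\ka)L(\tfrac12,f\times\chi)
=\Lambda(\tfrac12,f\times\chi).\]

The next lemma is the usual computation behind the functional equation in level
$1$. We write $(h|\g)(z)=(cz+d)^{-k}h(\g z)$ and $\e=i^k\chi(-1)$.

\begin{lemma}\label{flip}
For each $u$, choose $\g_u=\smat abD{-u}\in\SL_2(\Z)$. If $h(z)=e(nz)$ with
$n\ge1$, or if $h\in S_k(1)$, then
\[\frac1\tau\sum_u\chi(u)\int_0^\infty(h|\g_u)(\tfrac uD+iy)\,y^\ka\,d^*y
=\e\Lambda_\chi(h).\]
Consequently, if $\e=-1$, then $\Lambda_\chi$ vanishes on the oldforms in $\B$.
\end{lemma}

\begin{proof}
We have $(h|\g_u)(\frac uD+iy)=(iDy)^{-k}h(\frac aD+\frac i{D^2y})$. With
$t=1/(D^2y)$, the integral becomes $i^k\int_0^\infty h(\frac aD+it)t^\ka d^*t$.
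Since $au\equiv-1\pmod D$, the entry $a$ runs through the reduced residues and
$\chi(u)=\chi(-1)\chi(a)$. This gives the identity. If $\e=-1$ and $g\in S_k(1)$,
it reads $\Lambda_\chi(g)=-\Lambda_\chi(g)$. So $\Lambda_\chi(g)=0$, and
$\Lambda_\chi(g(Nz))=\chi(N)N^{-\ka}\Lambda_\chi(g)=0$ too.
\end{proof}

\section{Weighted averages of Hecke eigenvalues}

For $f\in\F$, set
\[\omega_f=\frac{\Gamma(k-1)}{(4\pi)^{k-1}}\,\frac{L(\frac12,f\times\chi)}{\|f\|^2}.\]
Let $\delta_N=1$ if $N=1$, and $\delta_N=0$ otherwise.

\begin{proposition}\label{first}
In both cases of Theorem \ref{llz}, for every $n\ge1$,
\[\Bigl|\sum_{f\in\F}\omega_f\sqrt n\,\lambda_f(n)-(1+\delta_N)\chi(n)\Bigr|
\le3\sqrt D\,\Bigl(\frac{70Dn}{kN}\Bigr)^{k/2}.\]
\end{proposition}

\begin{proof}
In case (a) there are no oldforms, and in case (b) they are killed by
$\Lambda_\chi$. So \eqref{Pspec} gives
\begin{equation}\label{LP}
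\sum_{f\in\F}\omega_f\sqrt n\,\lambda_f(n)
=\frac{(2\pi n)^\ka}{\Gamma(\ka)}\Lambda_\chi(P_n).
\end{equation}
We insert \eqref{P} and integrate term by term, as the absolute bound below
permits. By \eqref{id}, the term $e(nz)$ contributes $\chi(n)$ to \eqref{LP}. In
the other terms, on the line $z=\frac uD+iy$,
\[cz+d=\frac mD+icy,\qquad m=cu+dD\in\Z.\]

Now $m=0$ exactly when $(c,d)=(D,-u)$. Since $N|c$, such terms occur only in case
(a). There $\e=1$, so by Lemma \ref{flip} they contribute a second $\chi(n)$.

If $m\ne0$, we use $|e(n\g z)|\le1$. The substitution $y=|m|t/(cD)$ gives
\[\int_0^\infty\frac{y^\ka\,d^*y}{|\frac mD+icy|^{k}}
=\Bigl(\frac D{c|m|}\Bigr)^{\ka}\int_0^\infty\Bigl(\frac t{1+t^2}\Bigr)^{\ka}d^*t
\le\frac12\Bigl(\frac D{c|m|}\Bigr)^{\ka},\]
because the last integral decreases with $\ka$ and equals $\frac12$ at $\ka=2$.
For each $u$, the pair $(c,m)$ determines $(c,d)$. Summing over the positive
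multiples $c$ of $N$, over all $m\ne0$, and over $u$, we see that these terms
contribute to $\Lambda_\chi(P_n)$ at most
\[\frac D{|\tau|}\,\zeta(\ka)^2\Bigl(\frac DN\Bigr)^\ka
\le3\sqrt D\Bigl(\frac DN\Bigr)^\ka\]
in absolute value. The proposition follows from \eqref{LP}, since
$\Gamma(\ka)=\ka!/\ka\ge(\frac{k}{4e})^\ka$ and $8\pi e<70$.
\end{proof}

\section{Low-lying zeros I}\label{zeros1}

Put $R=\log Q$. For $f\in\F$, the explicit formula (\cite[\S4]{ILS},
\cite[Theorem 5.12]{IK}) is the identity
\begin{equation}\label{explicit}
\D(f,\phi)=A-\frac2R\sum_p\sum_{\nu\ge1}
\bigl(\lambda_f(p^\nu)-\lambda_f(p^{\nu-2})\bigr)\frac{\log p}{p^{\nu/2}}\,
\hphi\Bigl(\frac{\nu\log p}R\Bigr),
\end{equation}
where $\lambda_f(p^{\nu-2})$ is omitted if $\nu=1$ or $p=N$, and
\[A=\frac1R\int_{-\infty}^\infty\phi(x)\Bigl[\log\frac N{4\pi^2}
+2\Re\frac{\Gamma'}{\Gamma}\Bigl(\ka+\frac{2\pi ix}R\Bigr)\Bigr]dx.\]
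The number $A$ is the same for all $f\in\F$. Since
$\frac{\Gamma'}\Gamma(\ka+it)=\log\ka+O(1+|t|)$, it equals $\hphi(0)+O(1/R)$.
We also recall Mertens' estimates \cite[Theorems 2.7 and 4.11]{MV}:
\begin{equation}\label{mertens}
\sum_{p\le x}\frac{\log p}p=\log x+O(1),\qquad
\sum_{p\le x}\frac{\chi(p)\log p}p=O(1)\quad(\chi\text{ nontrivial}).
\end{equation}

The following lemma will serve for both theorems. The number of divisors of $n$ is
denoted $\sigma_0(n)$.

\begin{lemma}\label{crit}
Fix $\phi$ with $\hphi$ supported in $[-\alpha,\alpha]$, and fix a function
$M(n)\ll\sigma_0(n)$ such that, for some constant $\mu$,
\begin{equation}\label{mu}
\sum_{p\le x}\frac{M(p)\log p}p=\mu\log x+O(1).
\end{equation}
Let $w_f$ be any complex weights with nonzero sum, and suppose that
\begin{equation}\label{hyp}
\sqrt n\,\E(\lambda_f(n))=M(n)+O(\theta\sigma_0(n))\qquad(n\le Q^\alpha),
\end{equation}
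where $0\le\theta\le1$. Then
\[\E(\D(f,\phi))=\hphi(0)+(\tfrac12-\mu)\phi(0)+O(\theta+1/R),\]
with a constant depending only on $\phi$, $\alpha$, $M$ and the constant in
\eqref{hyp}.
\end{lemma}

\begin{proof}
Apply $\E$ to \eqref{explicit}, in which only $p^\nu\le Q^\alpha$ occur. By
\eqref{hyp},
\[p^{-\nu/2}\E(\lambda_f(p^\nu))\ll\nu p^{-\nu},\qquad
p^{-\nu/2}\E(\lambda_f(p^{\nu-2}))\ll\nu p^{1-\nu}.\]
After multiplication by $\log p$, the first bound is summable over $p$ and
$\nu\ge2$, and the second over $p$ and $\nu\ge3$. These terms therefore contribute
$O(1/R)$. What remains is $\lambda_f(p)$ from $\nu=1$ and $-\lambda_f(1)=-1$ from
$\nu=2$. Including the latter for $p=N$ as well costs $O(1/R)$. Hence by
\eqref{hyp} and \eqref{mertens},
\[\E(\D(f,\phi))=\hphi(0)-\frac2R\sum_p\frac{\log p}p
\Bigl[M(p)\hphi\Bigl(\frac{\log p}R\Bigr)-\hphi\Bigl(\frac{2\log p}R\Bigr)\Bigr]
+O\Bigl(\theta+\frac1R\Bigr).\]
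By partial summation with \eqref{mu} and \eqref{mertens}, the middle term is
\[-2\mu\int_0^\infty\hphi(t)\,dt+2\int_0^\infty\hphi(2t)\,dt+O(1/R).\]
As $\phi$ is even, the two integrals are $\frac12\phi(0)$ and $\frac14\phi(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{llz}]
Let $\hphi$ be supported in $[-\alpha,\alpha]$ with $0<\alpha<\frac12$. Since
$kN\ge Q^{1/2}$,
\begin{equation}\label{theta}
\theta:=\Bigl(\frac{Q^\alpha}{kN}\Bigr)^2\longrightarrow0.
\end{equation}
Up to a positive factor independent of $f$, the weight $w_f$ is
$\omega_f\lambda_f(r)^2$. By \eqref{hecke},
$\lambda_f(r)^2=\sum_{j\in J}\lambda_f(j)$ with $J=\{t^2:t|r\}$, and so
\[\lambda_f(r)^2\sqrt n\,\lambda_f(n)=\sum_{j\in J}\sum_{d|(j,n)}
\frac d{\sqrt j}\cdot\sqrt{jn/d^2}\;\lambda_f(jn/d^2).\]
Let $n\le Q^\alpha$. Eventually $70Dr^2Q^\alpha\le kN$, and then, as $k/2\ge2$,
Proposition \ref{first} applies to each $jn/d^2$ with error $O_{r,D}(\theta)$.
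Also $\chi(jn/d^2)=\chi(j)\chi(n)$, because $(d,D)=1$. Thus
\[\sum_{f\in\F}\omega_f\lambda_f(r)^2\sqrt n\,\lambda_f(n)
=(1+\delta_N)\chi(n)C(n)+O_{r,D}(\theta),\]
where
\[C(n)=\sum_{j\in J}\frac{\chi(j)}{\sqrt j}\sum_{d|(j,n)}d.\]
This function is bounded and independent of $k$ and $N$, and for $(n,r)=1$ it equals
$C(1)=\sum_{t|r}1/t\ne0$. Taking $n=1$ shows that the sum of the weights is
eventually nonzero. Dividing by that sum gives \eqref{hyp} with
$M(n)=\chi(n)C(n)/C(1)$.

Since $M(p)=\chi(p)$ for $p\nmid r$, \eqref{mertens} gives \eqref{mu} with $\mu=1$
if $\chi$ is trivial and $\mu=0$ otherwise. The theorem now follows from Lemma
\ref{crit} and \eqref{W}.
\end{proof}

If $k$ is fixed, then \eqref{theta} holds for every $\alpha<1$, which proves Remark
\ref{rem}(2). For Remark \ref{rem}(3), take $J=\{r\}$, so that
$C(1)=\chi(r)/\sqrt r\ne0$. In all of these cases the rate of convergence is
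$O(1/\log Q)$.

\section{Low-lying zeros II}\label{zeros2}

From now on, $k$, $\chi$, $N$ and $w_f$ are as in Theorem \ref{llz2}, so that
$\chi(-1)=\chi(N)=-1$. The next estimate takes the place of Proposition
\ref{first}.

\begin{proposition}\label{second}
Fix $0<\alpha<1$. There is a constant $C\ne0$, depending only on $k$ and $D$, such
that as $N\to\infty$,
\[\sum_{f\in\F}w_f\sqrt n\,\lambda_f(n)=C\sum_{a|n}\chi(a)+o(\sigma_0(n))\]
uniformly for $n\le N^\alpha$.
\end{proposition}

This is an asymptotic form of the exact formula of \cite{FW}. We prove it directly
in \S\ref{proof2}.

\begin{proof}[Proof of Theorem \ref{llz2}]
Let $\hphi$ be supported in $[-\alpha_0,\alpha_0]$, and take $0<\alpha_0<\alpha<1$.
Then $Q^{\alpha_0}\le N^\alpha$ for large $N$. By Proposition \ref{second}, the sum
of the weights tends to $C$, and \eqref{hyp} holds for $n\le Q^{\alpha_0}$ with
$M(n)=\sum_{a|n}\chi(a)$ and some $\theta\to0$. Since $M(p)=1+\chi(p)$, we have
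$\mu=1$ by \eqref{mertens}. Now apply Lemma \ref{crit} and \eqref{W}.
\end{proof}

\section{Proof of Proposition \ref{second}}\label{proof2}

We integrate the kernel of the Hecke operator $T_n$, due to Petersson and Zagier
(see \cite{Za}), along vertical lines in both variables. This is a classical
counterpart of the relative trace formula of \cite{RR}; compare Wei's treatment
\cite{We} of the second moment in level $1$. As in an approximate functional
equation, we first discard half of the domain by symmetry. Then only upper
triangular matrices contribute to the main term, and no regularization is needed.
We assume $n\le N^\alpha$, so $N\nmid nD$. Implied constants may depend on $k$, $D$
and $\alpha$.

\subsection{The kernel}
Recall the Lipschitz formula
\begin{equation}\label{lip}
\sum_{b\in\Z}(z+b)^{-k}=c_k\sum_{m\ge1}m^{k-1}e(mz),\qquad
c_k=\frac{(2\pi i)^k}{(k-1)!}.
\end{equation}
For $z,z'$ in the upper half-plane, define
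\[K_n(z,z')=\frac1{2c_k}\sum_{\substack{ad-bc=n\\N|c}}
\bigl(az+b+(cz+d)z'\bigr)^{-k},\]
an absolutely convergent sum over integer matrices. For $n=1$, we group the
matrices by their bottom rows and use \eqref{lip} and \eqref{Pspec} to get
\[K_1(z,z')=\sum_{m\ge1}m^{k-1}P_m(z)e(mz')
=\frac{\Gamma(k-1)}{(4\pi)^{k-1}}\sum_{f\in\B}\frac{f(z)f(z')}{\|f\|^2}.\]
By the definition of $T_n$ as a sum over cosets, $T_nK_1=n^{k-1}K_n$ in the variable
$z$. Also $T_nf=a_f(n)f$ for every $f\in\B$. Therefore
\begin{equation}\label{K}
n^\ka K_n(z,z')=\frac{\Gamma(k-1)}{(4\pi)^{k-1}}
\sum_{f\in\B}\frac{a_f(n)}{n^{\ka-1}}\,\frac{f(z)f(z')}{\|f\|^2}.
\end{equation}
We will compute
\[I=\frac{n^\ka}\tau\sum_u\chi(u)\iint_{xy>1/N}
K_n\Bigl(\frac{u+ix}D,\,iy\Bigr)(xy)^\ka\,d^*x\,d^*y\qquad(x,y>0)\]
in two ways.

\subsection{The spectral side}
Each $f\in\B$ is an eigenfunction of the Fricke involution:
$f(-1/(Nz))=\eta N^\ka z^kf(z)$ with $\eta=\pm1$. The standard transformation law
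for twists \cite[Theorem 7.5]{Iw} then states that
\[f_\chi\bigl(-1/(ND^2z)\bigr)=\eta\,\chi(-N)(ND^2)^\ka z^kf_\chi(z).\]
Since $\chi(-N)=1$, the function $f_\chi(ix/D)f(iy)(xy)^\ka$ is invariant under
$(x,y)\mapsto(\frac1{Nx},\frac1{Ny})$. This map preserves $d^*x\,d^*y$ and exchanges
the regions $xy>1/N$ and $xy<1/N$. So the integral over the first region is half of
the full integral, that is,
\[\tfrac12D^\ka\Lambda(\tfrac12,f\times\chi)\Lambda(\tfrac12,f).\]
One of the signs $i^k$ and $i^k\chi(-1)$ is $-1$. By Lemma \ref{flip}, applied to
the trivial character or to $\chi$, this product vanishes when $f$ is old. Thus
\eqref{K} gives
\begin{equation}\label{Ispec}
I=\frac{\Gamma(k-1)D^\ka}{2(4\pi)^{k-1}}\sum_{f\in\F}w_f\sqrt n\,\lambda_f(n).
\end{equation}

\subsection{The terms with $c=0$}
By \eqref{lip}, these terms of $K_n$ add up to
\[\sum_{\substack{ad=n\\a>0}}\sum_{m\ge1}m^{k-1}e(maz+mdz').\]
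In $I$, the sum over $u$ turns the exponential into
$\chi(am)e^{-2\pi m(ax/D+dy)}$. Take $2\pi max/D$ and $2\pi mdy$ as the new $x$ and
$y$. With $X=DN/(4\pi^2n)$, the contribution to $I$ becomes
\[\Bigl(\frac D{4\pi^2}\Bigr)^{\ka}\sum_{a|n}\chi(a)
\int_0^\infty\!\!\int_0^\infty e^{-x-y}(xy)^\ka
\sum_{m<\sqrt{Xxy}}\frac{\chi(m)}m\;d^*x\,d^*y.\]
This converges absolutely, which justifies the rearrangement. The partial sums of
$\sum\chi(m)/m$ are bounded and tend to $L(1,\chi)$. The double integral depends
only on $X$, and $X\gg N^{1-\alpha}\to\infty$. By dominated convergence, the
contribution is
\begin{equation}\label{Imain}
\Bigl(\frac D{4\pi^2}\Bigr)^{\ka}\bigl(\Gamma(\ka)^2L(1,\chi)+o(1)\bigr)
\sum_{a|n}\chi(a),
\end{equation}
uniformly in $n$.

\subsection{The terms with $c\ne0$}
Fix $u$, and put $b'=au+bD$ and $d'=cu+dD$. The integers $a,b',c,d'$ determine the
matrix, and
\[ad'=nD+b'c.\]
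The right side is not divisible by $N$, so $a$ and $d'$ are nonzero. At
$z=(u+ix)/D$ and $z'=iy$,
\begin{align*}
D^2|az+b+(cz+d)z'|^2&=(b'-cxy)^2+(ax+d'y)^2\\
&=a^2x^2+d'^2y^2+b'^2+c^2x^2y^2+2nDxy\\
&\ge xy\,(s+s^{-1}+H),
\end{align*}
where $s=x/y$, $t=xy$ and $H=b'^2/t+c^2t$. Note that
$d^*x\,d^*y=\frac12d^*s\,d^*t$.

Choose $\xi>0$ so small that $\beta=\ka-2\xi$ exceeds both $1$ and $\alpha\ka$. The
integral over $s$ is bounded by
\[\int_0^\infty(s+s^{-1}+H)^{-\ka}d^*s
\le H^{\xi-\ka}\int_0^\infty(s+s^{-1})^{-\xi}d^*s\ll H^{\xi-\ka}.\]
For $t>1/N$ we have $H\ge c^2t>N>n$, and also $H\ge2|b'c|$. Hence $|nD+b'c|\ll H$,
and by the divisor bound each pair $(b',c)$ arises from $O(H^\xi)$ pairs $(a,d')$.
So the terms with $c\ne0$, taken in absolute value, contribute to $I$
\[\ll n^\ka\sum_{\substack{c\ne0\\N|c}}\int_{1/N}^\infty
\sum_{b'\in\Z}\Bigl(\frac{b'^2}t+c^2t\Bigr)^{-\beta}d^*t.\]
Comparison with an integral gives $\sum_{b'}(b'^2+T^2)^{-\beta}\ll T^{1-2\beta}$ for
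$T\ge1$. Taking $T=|c|t$, we find that the above is
\[\ll n^\ka\sum_{\substack{c\ne0\\N|c}}|c|^{1-2\beta}\int_{1/N}^\infty t^{-\beta}dt
\ll n^\ka N^{1-2\beta}N^{\beta-1}\le N^{\alpha\ka-\beta}=o(1).\]
Since $L(1,\chi)\ne0$, this bound, \eqref{Ispec} and \eqref{Imain} prove Proposition
\ref{second}.\qed

\end{document}
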